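\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{con}[theo]{Condition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\bY}{\mathbf Y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\toD}{\stackrel{\mathcal D}{\longrightarrow}}

\title{Rate optimality and efficiency of general estimating functions for ergodic diffusions sampled at high frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which estimating functions are rate optimal, and which are efficient, when an ergodic diffusion is observed $n$ times with a step $\Delta_n\to0$ such that $n\Delta_n\to\infty$. The diffusion and the parameter may be multivariate, each term may involve any fixed number of consecutive observations, and no exact or approximate martingale property is required. Under smoothness, mixing and non-degeneracy assumptions, we obtain conditions that are necessary and sufficient for any given sequence $\Delta_n$. The sufficient conditions of S\o rensen (2024) are a special case, and one of them is shown to be superfluous. Outside the martingale class a new threshold appears: some estimating functions are efficient if and only if $n\Delta_n^2\to\infty$. For scalar diffusions with a bounded, uniformly elliptic diffusion coefficient and a drift of linear growth, we construct by quadrature a martingale estimating function that is efficient however slowly $\Delta_n$ tends to zero. For mean reverting scalar models we show that estimating functions that are polynomial in $\Delta_n$ and of polynomial growth cannot in general achieve this, and we find the smallest variance they can attain.
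\end{abstract}

\section{Introduction}

Because the likelihood of a discretely observed diffusion is rarely available, parameters are commonly estimated from moment equations. There are many such equations to choose from, and one would like to read off from an equation whether it loses information. This paper gives such a criterion for high frequency data.

Let $X$ be a $d$-dimensional ergodic solution of
\begin{equation}\label{sde}
dX_t=b(X_t;\theta)\,dt+\sigma(X_t;\beta)\,dW_t,\qquad \theta=(\alpha,\beta),
\end{equation}
and put $v=\sigma\sigma^\top$. By a \emph{sampling sequence} we mean any sequence $\Delta_n\to0$ with $n\Delta_n\to\infty$. We study the zeros of
\begin{equation}\label{G}
G_n(\theta)=\sum_{i=0}^{n-1}g(\Delta_n,X_{i\Delta_n},\dots,X_{(i+q)\Delta_n};\theta),
\end{equation}
where $q\ge1$ is fixed and $g$ has the same dimension as $\theta$. The benchmark comes from the local asymptotic normality proved by Gobet (2002), which gives the optimal rates $\sqrt{n\Delta_n}$ for $\alpha$ and $\sqrt n$ for $\beta$ and the smallest asymptotic covariance.

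Our starting point is Theorems 3.2 and 4.1 of S\o rensen (2024). There $d=q=1$, both $\alpha$ and $\beta$ are scalar, and $g=g(\Delta,x,y;\theta)$ has conditional mean zero, or conditional mean of order $\Delta^\kappa$ with $\kappa\ge2$ and $n\Delta_n^{2(\kappa-1)}\to0$. Rate optimality is derived from Jacobsen's condition $\partial_yg_2(0,x,x;\theta)=0$ and the additional assumption
\begin{equation}\label{extra}
\partial_\alpha\partial_y^2g_2(0,x,x;\theta)=0.
\end{equation}
Two more identities give efficiency, and a converse within the same class is stated without proof. The case $\kappa=1$ is left for a separate study. It contains the ordinary method of moments, the simple estimating functions of Kessler (2000), and prediction-based estimating functions.

We treat all these cases together. To describe the answer, let $d=q=1$, let $\alpha$ and $\beta$ be scalar, and scale $g$ so that $g(0,x,x;\theta)=0$. The conditional mean of $g$ is then $\Delta f(x)+O(\Delta^2)$ for an explicit function $f=(f_1,f_2)$. Let $u=(u_1,u_2)$ solve $bu'+\frac12vu''=-f$. Our conditions are that the following identities hold for all $x$ and $\theta$, possibly after $g$ has been multiplied by an invertible matrix depending on $\theta$.

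\begin{con}\label{c11}
$\partial_yg_2(0,x,x;\theta)+u_2'(x)=0$.
\end{con}

\begin{con}\label{c12}
$\partial_yg_1(0,x,x;\theta)+u_1'(x)=\partial_\alpha b/v$ and $\partial_y^2g_2(0,x,x;\theta)+u_2''(x)=\partial_\beta v/v^2$.
\end{con}

It is not necessary to compute $u$. Condition \ref{c11}, for example, is equivalent to
\[
\partial_\Delta g_2(0,x,x;\theta)=\tfrac12v(x;\beta)\,\partial_x\partial_yg_2(0,x,x;\theta).
\]
The main result, Theorem \ref{teff}, says that $G_n$ is efficient \emph{if and only if} three requirements are met: Conditions \ref{c11} and \ref{c12} hold; either Jacobsen's condition holds or $n\Delta_n^2\to\infty$; and the \emph{unconditional} mean of $g$ is negligible at the optimal rates. Theorem \ref{trate} is the corresponding characterization of rate optimality. Both theorems hold for all $d$ and $q$ and for vector parameters, and neither uses (\ref{extra}).

The third requirement leads to the question whether an explicit estimating function can be efficient for every sampling sequence. The general constructions of Kessler (1997), Uchida and Yoshida (2012) and Nguyen (2026) need $n\Delta_n^k\to0$ for some $k$, and Nguyen shows that this restriction is sharp for a family of likelihood expansions. Exact martingale estimating functions need no restriction. The known explicit ones, however, rely on special structure, such as an affine drift (Bibby and S\o rensen, 1995; Ning and Shimizu, 2026) or known eigenfunctions (Kessler and S\o rensen, 1999). Theorem \ref{texpl} gives an efficient martingale estimating function, written in terms of ordinary integrals of $b$ and $v$, for scalar models without such structure. It grows faster than any polynomial in $y$ when the drift is mean reverting, and Theorem \ref{tpoly} determines what is lost by insisting on polynomial growth.

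Several of the ingredients are known. The reduction of an additive functional to a martingale through the Poisson equation is classical; see Bhattacharya (1982) and Pardoux and Veretennikov (2001). J\o rgensen and S\o rensen (2021) used it for some prediction-based estimating functions and obtained asymptotic normality at rate $\sqrt{n\Delta_n}$ when $n\Delta_n^3\to0$. Jacobsen (2001, 2002) used the potential operator to pass from unbiased to martingale estimating functions, and found the multivariate optimality identities by letting first $n\to\infty$ and then $\Delta\to0$. A\"it-Sahalia and Mykland (2004) expanded bias and variance in the same order of limits. The threshold in $n\Delta_n^2$ is invisible in that order. Theorem \ref{texpl} uses the two functions from Feller's test for explosions (Karatzas and Shreve, 1991, Section 5.5), and the bound in Theorem \ref{tpoly} is attained with the moment conditions of Hansen and Scheinkman (1995).

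Assumptions and basic identities are collected in Section 2. Section 3 treats rates of convergence, and Section 4 treats efficiency and the explicit constructions. The proofs are in Section 5.

\section{Model, conditions and notation}

The state space $\cX\subseteq\R^d$ is open and convex, and the parameter set $\Theta\subseteq\R^p$ is open. The indices of the $p_1$ coordinates of $\alpha$ form the set $\cA$, and those of the $p_2$ coordinates of $\beta$ form the set $\cB$. We write $C_{\rm p}^{k,l}$ for the class of functions of state variables and $\theta$ whose derivatives, of order at most $k$ in the state variables and at most $l$ in $\theta$, are continuous and grow at most polynomially in the state variables, locally uniformly in $\theta$. For functions without a parameter we write $C_{\rm p}^k$.

The expectation for the observed process is $E_\theta$. We write $E_{\theta,x}$ when $X_0=x$, and $E_{\theta,\mu}$ when $X$ is stationary. The transition operators are $\pi_t^\theta$, and the generator is $L_\theta F=b^\top\nabla F+\frac12\tr(v\nabla^2F)$. The constant $C$ may change from line to line. The letter $R$ stands for any function bounded by $C(1+|x|)^C$, uniformly for small $\Delta$ and locally uniformly in the argument $\theta$ of the estimating function.

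\begin{con}\label{cmodel}
We have $b,\sigma\in C_{\rm p}^{2,1}$, and for each $\theta\in\Theta$:
\begin{itemize}
\item[(1)] $v$ is positive definite, and solutions of (\ref{sde}) started in $\cX$ stay in $\cX$ forever.
\item[(2)] For every $k$, $\sup_{t\ge0}E_\theta|X_t|^k<\infty$, and $\sup_{t\le1}E_{\theta,x}|X_t|^k$ grows at most polynomially in $x$.
\item[(3)] There is an invariant probability $\mu_\theta$ that has all moments and charges every non-empty open subset of $\cX$, and $t^{-1}\int_0^tF(X_s)ds\to\mu_\theta(F)$ in probability for $F\in L^1(\mu_\theta)$.
\end{itemize}
\end{con}

\begin{defi}\label{dadm}
A real function $h(\Delta,\mathbf x;\theta)$ of $\mathbf x=(x_0,\dots,x_q)$ is \emph{admissible} if
\[
h(\Delta,\mathbf x;\theta)=h^{(0)}(\mathbf x;\theta)+\Delta h^{(1)}(\mathbf x;\theta)+\Delta^2\rho(\Delta,\mathbf x;\theta),
\]
where $h^{(0)}\in C_{\rm p}^{4,2}$, $h^{(1)}\in C_{\rm p}^{2,2}$ and $h^{(0)}(x,\dots,x;\theta)=0$. The remainder $\rho$ must be measurable and twice continuously differentiable in $\theta$, with
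\[
E_{\theta_0,x}\sup_{\theta\in K}|\partial_\theta^j\rho(\Delta,X_0,X_\Delta,\dots,X_{q\Delta};\theta)|^r=R,\qquad j=0,1,2,
\]
for every $\theta_0\in\Theta$, every compact $K\subset\Theta$ and every $r\ge1$.
\end{defi}

The bound on $\rho$ holds if $\rho$ and its first two $\theta$-derivatives grow at most polynomially, uniformly in $\Delta$ and locally uniformly in $\theta$. A smooth function that does not vanish on the diagonal at $\Delta=0$ becomes admissible when multiplied by $\Delta$.

Let $\partial_j$ be the gradient with respect to $x_j$. For admissible $h$ we define the following functions of $x$, in which $h^{(1)}$ and the derivatives of $h^{(0)}$ are evaluated at $(x,\dots,x)$:
\begin{align}
a[h]&=\sum_jj\,\partial_jh^{(0)},\qquad B_0[h]=\sum_{i,j}\min(i,j)\,\partial_i\partial_j^\top h^{(0)},\label{aB}\\
B_\ell[h]&=-\sum_{i<j}(j-i-\ell)_+\,\partial_i\partial_j^\top h^{(0)},\qquad 1\le\ell\le q-1,\label{Bl}\\
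f_{\theta_0}[h]&=h^{(1)}+a[h]^\top b(\cdot;\theta_0)+\tfrac12\tr\big(B_0[h]\,v(\cdot;\beta_0)\big).\label{f}
\end{align}
When $q=1$, $a$ and $B_0$ are the gradient and the Hessian in $x_1$, and there are no other $B_\ell$. Vector valued functions are treated coordinatewise. With $g(\theta)=g(\cdot\,;\theta)$, put
\[
\gamma(\theta,\theta_0)=\mu_{\theta_0}\big(f_{\theta_0}[g(\theta)]\big),\qquad S(\theta_0)=-\partial_{\theta^\top}\gamma(\theta,\theta_0)\big|_{\theta=\theta_0}.
\]

\begin{con}\label{cg}
(1) The $p$ coordinates of $g$ are admissible. (2) For each $\theta$, the Poisson equation $L_\theta u=-f_\theta[g(\theta)]$ has a solution in $C_{\rm p}^2$. (3) For each $\theta$, $S(\theta)$ is invertible.
\end{con}

\begin{con}\label{cmix}
At least one of the following holds.
\begin{itemize}
\item[(M)] For each $\theta$ and $k\ge0$ there are a constant $C$ and a non-increasing integrable function $\varrho:[0,\infty)\to[0,\infty)$ such that
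\[
|\pi_t^\theta F(x)-\mu_\theta(F)|\le\varrho(t)(1+|x|)^C
\]
for all measurable $F$ with $|F(x)|\le(1+|x|)^k$. Moreover, $\theta\mapsto\mu_\theta(F)$ is continuous for continuous $F$ of polynomial growth.
\item[(A)] For each $\theta$, $E_{\theta,x}g(\Delta,X_0,\dots,X_{q\Delta};\theta)$ either vanishes for all small $\Delta$, or equals $\Delta^\kappa R$ with $\kappa\ge2$ and $n\Delta_n^{2(\kappa-1)}\to0$.
\end{itemize}
\end{con}

Alternative (A) is the setting of S\o rensen (2024), in which $u=0$. Alternative (M) restricts neither $g$ nor $\Delta_n$. Its mixing bound holds, with exponential $\varrho$, if $\cX=\R^d$, $v$ is bounded and uniformly elliptic, and $x^\top b\le C-|x|^2/C$. This is Theorem 6.1 of Meyn and Tweedie (1993), applied to the Lyapunov functions $1+|x|^{2k}$.

Fix $\theta$, let $h$ be a linear combination of the coordinates of $g(\theta)$, and let $u[h]$ be the same combination of the coordinates of $u$. The quantities that govern the asymptotics are
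\begin{equation}\label{AH}
A[h]=a[h]+\nabla u[h],\qquad H[h]=B_0[h]+\nabla^2u[h].
\end{equation}
They are the coefficients $a$ and $B_0$ of $h+u[h](x_1)-u[h](x_0)$.

\begin{lem}\label{lid}
Assume Conditions \ref{cmodel} and \ref{cg}(1).
\begin{itemize}
\item[(i)] For admissible $h$, $E_{\theta_0,x}h(\Delta,X_0,\dots,X_{q\Delta};\theta)=\Delta f_{\theta_0}[h(\theta)](x)+\Delta^2R$. The same holds for the first two $\theta$-derivatives of $h$.
\item[(ii)] A solution $u\in C_{\rm p}^2$ of $L_\theta u=-f$ is unique up to a constant. A vector field $\varphi\in C_{\rm p}^1$ equals $\nabla u$ if and only if its Jacobian $\partial_x\varphi$ is symmetric and $f+b^\top\varphi+\frac12\tr(v\,\partial_x\varphi)=0$.
\item[(iii)] If $\cX=\R^d$, $v^{-1}$ grows at most polynomially and (M) holds, then Condition \ref{cg}(2) is equivalent to $\gamma(\theta,\theta)=0$ for all $\theta$.
\item[(iv)] Under Conditions \ref{cg}(2) and \ref{cmix},
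\begin{equation}\label{sens}
S_{kj}(\theta)=\mu_\theta\Big(A[g_k]^\top\partial_{\theta_j}b+\tfrac12\tr\big(H[g_k]\,\partial_{\theta_j}v\big)\Big).
\end{equation}
\end{itemize}
\end{lem}

We shall see that $G_n/(n\Delta_n)$ converges to $\gamma(\cdot,\theta_0)$ locally uniformly, so there is no consistent zero unless $\gamma(\theta_0,\theta_0)=0$. In the situation of (iii), Condition \ref{cg}(2) therefore excludes no consistent estimator. Condition \ref{cg}(3) is a real restriction, which is also imposed by S\o rensen (2024).

A \emph{version} of $g$ is a function $M(\theta)g$ with $M(\theta)$ invertible. Versions are used only at one value of $\theta$ at a time, so $M$ need not be smooth. The \emph{standardized version} is $\psi=S(\theta)^{-1}g(\theta)$. We write $a^k,u^k,A^k,H^k,B_\ell^k$ for the functions associated with its $k$th coordinate, and
\begin{equation}\label{bias}
m(\Delta;\theta)=\Delta^{-1}E_{\theta,\mu}\,\psi(\Delta,X_0,\dots,X_{q\Delta})
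\end{equation}
for its normalized unconditional mean. Asymptotic covariances will be Gram matrices for the inner products
\begin{align*}
\langle A,A'\rangle_1&=\mu_\theta(A^\top vA'),\\
\langle(H,B),(H',B')\rangle_2&=\mu_\theta\Big(\tfrac12\tr(HvH'v)+\sum_{\ell=1}^{q-1}\tr(B_\ell\,v\,B_\ell'^{\top}v)\Big),
\end{align*}
where $H$ and $H'$ are symmetric and $B=(B_1,\dots,B_{q-1})$.

\section{Optimal rate}

Conditions \ref{cmodel}, \ref{cg} and \ref{cmix} are assumed throughout this section. We first give a limit theorem that holds for all such estimating functions. Quantities without a parameter argument are evaluated at the true value $\theta_0$.

\begin{theo}\label{tgen}
There is a closed ball $\Theta_0$ centred at $\theta_0$ with the following properties. With probability tending to one, $G_n$ has exactly one zero $\hat\theta_n$ in $\Theta_0$, and $\hat\theta_n$ is consistent. For small $\Delta$, the function $\theta\mapsto E_{\theta_0,\mu}g(\Delta,X_0,\dots,X_{q\Delta};\theta)$ has exactly one zero $\theta_\Delta=(\alpha_\Delta,\beta_\Delta)$ in $\Theta_0$, and
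\begin{equation}\label{pseudo}
\theta_\Delta-\theta_0=(I+O(\Delta))\,m(\Delta;\theta_0)=O(\Delta).
\end{equation}
Moreover,
\begin{equation}\label{clt1}
\sqrt{n\Delta_n}\,(\hat\theta_n-\theta_{\Delta_n})\toD N(0,V),\qquad V_{jk}=\langle A^j,A^k\rangle_1.
\end{equation}
The uniqueness of $\hat\theta_n$ extends to every compact subset of $\Theta$ that contains $\Theta_0$ and on which $\gamma(\cdot,\theta_0)$ has no zero other than $\theta_0$.
\end{theo}

Let $V_\alpha=(V_{jk})_{j,k\in\cA}$ and $D_n=\diag(\sqrt{n\Delta_n}\,I_{p_1},\sqrt n\,I_{p_2})$. For a given sampling sequence, we call $G_n$ \emph{rate optimal} if $D_n(\hat\theta_n-\theta_0)$ is tight for every $\theta_0\in\Theta$. The general form of Condition \ref{c11} is as follows.

\begin{con}\label{crate}
For each $\theta$, some version of $g$ satisfies $A[g_k]=0$ for all $k\in\cB$.
\end{con}

By Lemma \ref{lid}(ii) with $\varphi=-a[h]$, the identity $A[h]=0$ holds if and only if
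\begin{equation}\label{crit}
\partial_xa[h]\ \text{is symmetric}\quad\text{and}\quad h^{(1)}+\tfrac12\tr\big(v\,(B_0[h]-\partial_xa[h])\big)=0.
\end{equation}
This involves only derivatives of $h$ on the diagonal. The drift does not appear in (\ref{crit}), a fact on which the proof of the next theorem depends.

Suppose that $Mg$ is a version as in Condition \ref{crate}. By (\ref{sens}), the matrix $MS$ is block upper triangular, and hence so is its inverse. As $\psi=(MS)^{-1}Mg$, Condition \ref{crate} is equivalent to $A^k=0$ for $k\in\cB$. For the same reason, requirements (ii) and (iii) in Theorems \ref{trate} and \ref{teff} below may be checked for $Mg$ in place of $\psi$.

\begin{theo}\label{texp}
Assume also Condition \ref{crate}, and put $u^\beta=(u^k)_{k\in\cB}$. Then
\begin{equation}\label{expan}
\hat\beta_n-\beta_{\Delta_n}=\frac{\zeta_n}{\sqrt n}+\frac{u^\beta(X_0)-u^\beta(X_{n\Delta_n})}{n\Delta_n}+o_P\Big(\frac1{\sqrt n}+\frac1{n\Delta_n}\Big),
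\end{equation}
where, with $Q_{jk}=\langle(H^j,B^j),(H^k,B^k)\rangle_2$ for $j,k\in\cB$,
\begin{equation}\label{clt2}
\big(\sqrt{n\Delta_n}(\hat\alpha_n-\alpha_{\Delta_n}),\,\zeta_n\big)\toD N\big(0,\diag(V_\alpha,Q)\big).
\end{equation}
Under (M), this convergence is joint with that of $(X_0,X_{n\Delta_n})$ to $(X_0,X_\infty)$, where $X_\infty$ has law $\mu_{\theta_0}$, and $X_0$, $X_\infty$ and the Gaussian limit are independent.

If $a^k=0$ for all $k\in\cB$ and all $\theta$, then $\hat\beta_n-\beta_{\Delta_n}=\zeta_n/\sqrt n+o_P(1/\sqrt n)$.
\end{theo}

We refer to the hypothesis of the last statement as \emph{Jacobsen's condition}.

\begin{theo}\label{trate}
$G_n$ is rate optimal if and only if
\begin{itemize}
\item[(i)] Condition \ref{crate} holds,
\item[(ii)] either Jacobsen's condition holds or $\liminf_nn\Delta_n^2>0$, and
\item[(iii)] $D_nm(\Delta_n;\theta)$ is bounded for each $\theta$.
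\end{itemize}
\end{theo}

Under (A) we have $u=0$ and $D_nm(\Delta_n;\theta)\to0$. In that case Jacobsen's condition alone is necessary and sufficient for rate optimality, and the limit law in Theorem 3.2 of S\o rensen (2024) holds without (\ref{extra}). The following example shows that all three terms in (\ref{expan}) matter outside (A).

\begin{ex}\label{exou}
Let $dX_t=-\alpha X_tdt+\sqrt\beta\,dW_t$ with $\alpha,\beta>0$, and put $\nu=\beta/(2\alpha)$. Matching the variance and the first autocovariance amounts to using
\[
g_1=\Delta(\nu-x_0^2),\qquad g_2=x_0^2-x_0x_1-\nu(1-e^{-\alpha\Delta}).
\]
Here $m=0$, $u[g_1]=-x^2/(2\alpha)$, $u[g_2]=x^2/2$ and $a[g_2]=-x$. Hence
\[
A[g_1]=-x/\alpha,\qquad A[g_2]=0,\qquad H[g_2]=1,\qquad\psi_2=2g_2.
\]
Condition \ref{crate} holds, but Jacobsen's condition does not. If $n\Delta_n^2\to c\in(0,\infty]$, then $\sqrt n(\hat\beta_n-\beta_0)$ converges in law to the sum of an $N(0,2\beta_0^2)$ variable and the independent variable $c^{-1/2}(X_0^2-X_\infty^2)$. If $n\Delta_n^2\to0$, the rate is $n\Delta_n$, and $n\Delta_n(\hat\beta_n-\beta_0)\toD X_0^2-X_\infty^2$.\qed
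\end{ex}

\section{Efficient estimating functions}

Put $A_k^*=v^{-1}\partial_{\theta_k}b$ for $k\in\cA$ and $H_k^*=v^{-1}(\partial_{\theta_k}v)v^{-1}$ for $k\in\cB$. Throughout this section the matrices
\[
\cI_\alpha=\big(\langle A_j^*,A_k^*\rangle_1\big)_{j,k\in\cA},\qquad\cI_\beta=\big(\langle(H_j^*,0),(H_k^*,0)\rangle_2\big)_{j,k\in\cB}
\]
are assumed to be finite and positive definite for each $\theta$. In the setting of Gobet (2002), they are the two blocks of the Fisher information. For a given sampling sequence, we call $G_n$ \emph{efficient} if
\[
D_n(\hat\theta_n-\theta_0)\toD N\big(0,\diag(\cI_\alpha^{-1},\cI_\beta^{-1})\big)\qquad\text{for every }\theta_0\in\Theta.
\]

\begin{con}\label{ceff}
For each $\theta$, some version of $g$ satisfies $A[g_k]=A_k^*$ for $k\in\cA$, and
\[
A[g_k]=0,\qquad H[g_k]=H_k^*,\qquad B_1[g_k]=\dots=B_{q-1}[g_k]=0\qquad\text{for }k\in\cB.
\]
\end{con}

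\begin{theo}\label{teff}
Assume Conditions \ref{cmodel}, \ref{cg} and \ref{cmix}. Then $G_n$ is efficient if and only if
\begin{itemize}
\item[(i)] Condition \ref{ceff} holds,
\item[(ii)] either Jacobsen's condition holds or $n\Delta_n^2\to\infty$, and
\item[(iii)] $D_nm(\Delta_n;\theta)\to0$ for each $\theta$.
\end{itemize}
\end{theo}

Condition \ref{ceff} can be checked without solving the Poisson equation. For $k\in\cA$ one applies Lemma \ref{lid}(ii) to $\varphi=A_k^*-a[g_k]$. For $k\in\cB$ one uses (\ref{crit}), under which $H=B_0-\partial_xa$.

\begin{ex}
In Example \ref{exou}, the version $(\alpha g_1/\beta,\,g_2/\beta^2)$ satisfies Condition \ref{ceff}. The moment estimator is therefore efficient exactly when $n\Delta_n^2\to\infty$, although its estimating function is not an approximate martingale. Now replace $g_2$ by the two-step moment condition $(x_2-e^{-2\alpha\Delta}x_0)^2-\nu(1-e^{-4\alpha\Delta})$. For this function $a=0$, $u=0$, $B_0=4$ and $B_1=2$. The resulting estimator is rate optimal for every sampling sequence but never efficient, since $Q=3\beta^2$ while $\cI_\beta^{-1}=2\beta^2$.\qed
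\end{ex}

We turn to explicit estimating functions that work for every sampling sequence. For the rest of this section $d=1$ and $\cX=\R$. Define
\begin{align*}
s(x,y;\theta)&=\int_x^y\exp\Big(-\int_x^z\frac{2b}{v}\Big)dz,\\
\tau(x,y;\theta)&=\int_x^y\!\int_x^z\frac2{v(z';\beta)}\exp\Big(-\int_{z'}^z\frac{2b}{v}\Big)dz'\,dz.
\end{align*}
As functions of $y$ they satisfy $L_\theta s=0$ and $L_\theta\tau=1$. Put
\begin{equation}\label{gstar}
g^*(\Delta,x,y;\theta)=1_{\{\Delta x^2\le1\}}
\begin{pmatrix}\dfrac{\partial_\alpha b(x;\theta)}{v(x;\beta)}\,s(x,y;\theta)\\[4mm]
\dfrac{\partial_\beta v(x;\beta)}{2v(x;\beta)}\,\big(\tau(x,y;\theta)-\Delta\big)\end{pmatrix}.
\end{equation}

\begin{theo}\label{texpl}
Assume Condition \ref{cmodel} and $b,\sigma\in C_{\rm p}^{5,3}$. Suppose that $C^{-1}\le v\le C$ and $|b|\le C(1+|x|)$, locally uniformly in $\theta$. Then for each $\theta$ the function (\ref{gstar}) has conditional mean zero for all small $\Delta$. It satisfies Condition \ref{cg}, and it is efficient for every sampling sequence.
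\end{theo}

No conditional moment, eigenfunction or transition density enters (\ref{gstar}), and the smoothness required does not depend on how slowly $\Delta_n$ decreases.

Call $g$ \emph{polynomial} if it is a finite sum $\sum_j\Delta^jg^{(j)}(x_0,\dots,x_q;\theta)$ with $g^{(j)}\in C_{\rm p}^{4,2}$, for some $q$, and satisfies Condition \ref{cg}. This is the form of the Euler pseudo-score, and of estimating functions in which moments and weights are replaced by finite expansions in $\Delta$. Put
\[
c(x;\theta)=\partial_\beta\log v(x;\beta)-\mu_\theta(\partial_\beta\log v),\qquad J(\theta)=\tfrac12\mu_\theta(cc^\top).
\]
Thus $J$ is obtained from $\cI_\beta$ by replacing the second moment of $\partial_\beta\log v$ by its variance. With $\mu_\theta(x)$ denoting the invariant density, let
\[
\Psi(x)=\int_0^x\frac{\partial_\alpha b}{v},\qquad\phi(x)=\frac1{v(x)^2\mu_\theta(x)}\int_{-\infty}^xc(z)\mu_\theta(z)\,dz,
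\]
and define
\begin{equation}\label{gcirc}
g^\circ(\Delta,x,y;\theta)=\begin{pmatrix}\Psi(y)-\Psi(x)-\Delta L_\theta\Psi(x)\\[1mm]
\frac16(L_{\theta,y}-L_{\theta,x})\{\phi(x)(y-x)^3\}-\frac12\Delta\,c(x)\end{pmatrix},
\end{equation}
where $L_{\theta,x}$ and $L_{\theta,y}$ act on the indicated variable.

\begin{theo}\label{tpoly}
Suppose that $X_0$ has all moments, that $b,\sigma\in C_{\rm p}^{k,l}$ for all $k$ and $l$, and that, locally uniformly in $\theta$,
\[
C^{-1}\le v\le C,\qquad|\partial_xb|+|\partial_x\sigma|+|\partial_x^2\sigma|\le C,\qquad xb(x;\theta)\le C-x^2/C.
\]
There is a polynomial estimating function that is rate optimal for every sampling sequence if and only if $J(\theta)$ is invertible for all $\theta$. Every such function has $Q\ge J^{-1}$. The bound is attained by (\ref{gcirc}), for which
\[
D_n(\hat\theta_n-\theta_0)\toD N\big(0,\diag(\cI_\alpha^{-1},J^{-1})\big)
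\]
for every sampling sequence.
\end{theo}

It follows that a polynomial estimating function can be efficient for every sampling sequence exactly when $\mu_\theta(\partial_\beta\log v)=0$ for all $\theta$. If $\sigma(x;\beta)=\beta\sigma_0(x)$, then $J=0$, and no polynomial estimating function is even rate optimal for every sampling sequence. The function (\ref{gstar}) is efficient also in this case. We have no analogue of Theorems \ref{texpl} and \ref{tpoly} for $d\ge2$.

\section{Proofs and lemmas}

We fix $\theta_0$ and drop it from the notation, writing $E$, $E_x$, $E_\mu$, $L$, $\pi_t$, $\mu$, $f[h]$ and $\gamma(\theta)$. Put $\Delta=\Delta_n$ and $T=n\Delta$, and assume that $\Delta\le1\le T$. Let $Y_i=X_{i\Delta}$ and $\bY_i=(Y_i,\dots,Y_{i+q})$, and let $\cF_i$ be generated by $X_0$ and $(W_t)_{t\le i\Delta}$. We use three kinds of increments:
\[
\delta_i=Y_i-Y_{i-1},\qquad\xi_i=Y_i-E(Y_i\mid\cF_{i-1}),\qquad\eta_i=\sigma(Y_{i-1})(W_{i\Delta}-W_{(i-1)\Delta}).
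\]
A random variable is $O_L(c_n)$ if, for every $r\ge2$, its $L^r$-norm is at most $C_rc_n$ for large $n$, uniformly in $i$ and locally uniformly in $\theta$.

Condition \ref{cmodel} and the Burkholder--Davis--Gundy inequality give $E_x|\delta_j|^r=\Delta^{r/2}R$ for $j\le q$, and $\delta_i=\eta_i+O_L(\Delta)$. By It\^o's formula,
\begin{equation}\label{dynkin}
\pi_tF=F+\int_0^t\pi_sLF\,ds\quad\text{and}\quad\mu(LF)=0\qquad\text{for }F\in C_{\rm p}^2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lid}]
(i) Regard $h^{(0)}(\bY_0)$ as a function of $x=Y_0$ and $\delta_1,\dots,\delta_q$. The gradient with respect to $\delta_j$ is $\nabla_j=\partial_j+\dots+\partial_q$. By Taylor's formula,
\begin{equation}\label{taylor}
h(\Delta,\bY_0)=\sum_{j=1}^q\delta_j^\top\nabla_jh^{(0)}+\tfrac12\sum_{j,k=1}^q\delta_k^\top\big(\nabla_k\nabla_j^\top h^{(0)}\big)\delta_j+\Delta h^{(1)}+P_3+\Delta P_1+\Delta^2\tilde\rho.
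\end{equation}
All coefficients are evaluated at $(x,\dots,x)$. The terms $P_3$ and $P_1$ are a cubic and a linear form in the increments, with coefficients of polynomial growth in $x$, and $E_x|\tilde\rho|^r=R$.

We claim that
\[
E_x\delta_j=\Delta b(x)+\Delta^2R,\qquad E_x\delta_j\delta_k^\top=1_{\{j=k\}}\Delta v(x)+\Delta^2R,
\]
and that all mixed third moments of the increments are $\Delta^2R$. For $\delta_1$ alone, apply (\ref{dynkin}) twice to the monomials in $y-x$ of degree at most three. In general, condition at the start of the last increment that occurs and use the one-step result. The claim then follows because $b(Y_j)-b(x)$ and $v(Y_j)-v(x)$ have $L^r$-norms $\sqrt\Delta R$ under $E_x$. Since $\sum_{j\ge1}\nabla_jh^{(0)}=a[h]$ and $\sum_{j\ge1}\nabla_j\nabla_j^\top h^{(0)}=B_0[h]$, taking expectations in (\ref{taylor}) proves (i). The argument applies equally to $\partial_\theta h$ and $\partial_\theta^2h$.

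(ii) If $Lw=0$ with $w\in C_{\rm p}^2$, then $0=\mu(L(w^2))=\mu(\nabla w^\top v\nabla w)$. As $\mu$ charges all open sets, $w$ is constant. On the convex set $\cX$, a field $\varphi\in C_{\rm p}^1$ with symmetric Jacobian is the gradient of some $w\in C_{\rm p}^2$, and the stated equation reads $Lw=-f$. The criterion now follows from uniqueness.

(iii) Necessity follows from (\ref{dynkin}). Conversely, let $f$ be a coordinate of $f[g(\theta_0)]$. Then $f\in C_{\rm p}^2$ and $\mu(f)=0$. By (M), the integral $u=\int_0^\infty\pi_tf\,dt$ converges locally uniformly and has polynomial growth. Each $\pi_tf$ is continuous, since the coefficients are locally Lipschitz and moments are locally bounded, so $u$ is continuous. By the Markov property, $u(X_t)+\int_0^tf(X_s)ds$ is a martingale.

On any ball, the equation $Lw=-f$ with boundary values $u$ has a classical solution (Gilbarg and Trudinger, 1983, Theorem 6.13). Optional stopping shows that $w=u$ in the ball. Hence $u$ is twice continuously differentiable and $Lu=-f$.

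To bound the derivatives at $x$, substitute $y=x+r_xv(x)^{1/2}z$ with $|z|<1$ and $r_x=(2+|x|)^{-N}$. For a sufficiently large fixed $N$, the operator $r_x^2L$ in the variable $z$ is uniformly elliptic and has coefficients bounded in $C^1$, uniformly in $x$. The interior Schauder estimate (ibid., Corollary 6.3) bounds the first two $z$-derivatives of $u$ at $z=0$ by a constant times the sum of the supremum of $|u|$ and the $C^1$-norm of $r_x^2f$ over $|z|<1$. Thus $u\in C_{\rm p}^2$.

(iv) Let $u=u[g_k]$ be the solution at $\theta_0$, and put
\[
F(x;\theta,\theta')=f_{\theta'}[g_k(\theta)](x)+L_{\theta'}u(x).
\]
Then $F(\cdot;\theta_0,\theta_0)=0$ and $\mu_\theta(F(\cdot;\theta,\theta))=0$ for all $\theta$. Let $\theta$ be obtained from $\theta_0$ by adding $t$ to the $j$th coordinate. As $t\to0$, the quotient $F(x;\theta,\theta)/t$ converges to $(\partial_{\theta_j}+\partial_{\theta'_j})F(x;\theta_0,\theta_0)$, locally uniformly in $x$ and with a common polynomial bound. Under (M), the continuity of $\mu_\theta$ therefore gives
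\[
\mu\big((\partial_{\theta_j}+\partial_{\theta_j'})F(\cdot;\theta_0,\theta_0)\big)=0.
\]
Under (A), part (i) shows that $F(\cdot;\theta,\theta)=0$ for all $\theta$, and the same equation holds. Finally, $-\mu(\partial_{\theta_j}F)=S_{kj}$, and $\mu(\partial_{\theta'_j}F)$ is the right side of (\ref{sens}).
\end{proof}

From now on, let $\epsilon_n=T^{-1/2}$ if (M) holds and $\epsilon_n=1$ otherwise.

\begin{lem}\label{lsum}
Let $r\ge2$, and let sums run over $0\le i<n$.
\begin{itemize}
\item[(i)] If $Z_i$ is $\cF_{i+q}$-measurable, then $\|\sum(Z_i-E(Z_i\mid\cF_i))\|_r\le C\sqrt n\max_i\|Z_i\|_r$.
\item[(ii)] If $F$ is continuous and of polynomial growth, then $n^{-1}\sum F(Y_i)\to\mu(F)$ in $L^r$.
\item[(iii)] If $F$ is measurable and $|F(x)|\le(1+|x|)^k$, then $\|\sum(F(Y_i)-\mu(F))\|_r\le C_{k,r}\,n\epsilon_n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Split the sum according to $i$ modulo $q$, and apply Burkholder's inequality to each of the resulting martingales.

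(ii) By the moment bounds and Condition \ref{cmodel}(3), it suffices to show that
\[
\frac1T\int_0^TE|F(X_t)-F(Y_{\lfloor t/\Delta\rfloor})|\,dt\to0.
\]
Let $K\subset\cX$ be compact. The contribution from $\{X_t\in K\}$ tends to zero, because $F$ is uniformly continuous near $K$ and the increments are $O_L(\sqrt\Delta)$. By the Cauchy--Schwarz inequality and ergodicity, the upper limit of the remaining contribution is at most $C\mu(K^c)^{1/2}$, which can be made arbitrarily small.

(iii) Without (M) this is the triangle inequality. Under (M), put $N=\lceil1/\Delta\rceil$ and $t_0=N\Delta\in[1,2]$. The function $\Phi=\sum_{j\ge0}(\pi_{jt_0}F-\mu(F))$ satisfies $\Phi-\pi_{t_0}\Phi=F-\mu(F)$ and has a polynomial bound independent of $F$ and $n$. Hence the sum over one residue class modulo $N$ consists of two boundary terms and a martingale with at most $T+1$ increments, all bounded in $L^r$. Its norm is at most $C\sqrt T$, and $N\sqrt T\le2nT^{-1/2}$.
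\end{proof}

For a function $h(\Delta,\mathbf x)$ put $\bar h(x)=E_xh(\Delta,\bY_0)$ and
\[
M_n(h)=\sum_{i=0}^{n-1}\big(h(\Delta,\bY_i)-\bar h(Y_i)\big),\qquad\Pi_n(h)=\sum_{i=0}^{n-1}\big(\bar h(Y_i)-\mu(\bar h)\big),\qquad\Sigma_n=M_n+\Pi_n.
\]
For a vector field $a$ and a matrix field $\Gamma$, define the martingale differences
\begin{align*}
U_i(a)&=a(Y_{i-1})^\top\xi_i,\\
U_i^0(\Gamma)&=\tfrac12\big\{\eta_i^\top\Gamma(Y_{i-1})\eta_i-\Delta\tr(\Gamma v)(Y_{i-1})\big\},\\
U_i^\ell(\Gamma)&=\eta_{i-\ell}^\top\Gamma(Y_{i-1})\eta_i,\qquad\ell\ge1,
\end{align*}
with $\eta_i=0$ for $i\le0$. Let
\[
M_n^{(1)}(a)=\sum_{i=1}^nU_i(a),\qquad M_n^{(2)}(B_0,B)=\sum_{i=1}^n\sum_{\ell=0}^{q-1}U_i^\ell(B_\ell).
\]

\begin{lem}\label{lmart}
If $h$ is admissible, or is a first or second $\theta$-derivative of an admissible function, then
\begin{equation}\label{mdec}
M_n(h)=M_n^{(1)}(a[h])+M_n^{(2)}(B_0[h],B[h])+O_L\big(\Delta\sqrt n\,(T^{-1/2}+\sqrt\Delta)\big).
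\end{equation}
In particular, $M_n(h)=O_L(\sqrt T)$, and $M_n(h)=O_L(\Delta\sqrt n)$ if $a[h]=0$.
\end{lem}

\begin{proof}
Put $a_j(x)=\nabla_jh^{(0)}(x,\dots,x)$. Differentiation along the diagonal is given by $\nabla_0=\partial_0+\dots+\partial_q$, so
\[
a_j(Y_{i+j-1})^\top\delta_{i+j}=a_j(Y_i)^\top\delta_{i+j}+\sum_{1\le k<j}\delta_{i+k}^\top\big(\nabla_0\nabla_j^\top h^{(0)}\big)\delta_{i+j}+O_L(\Delta^{3/2}).
\]
Use this to rewrite the linear terms of (\ref{taylor}), applied at $\bY_i$. The quadratic terms become $\frac12\sum_j\delta_{i+j}^\top\Gamma_{jj}\delta_{i+j}+\sum_{k<j}\delta_{i+k}^\top\Gamma_{kj}\delta_{i+j}$, where
\[
\Gamma_{jj}=\nabla_j\nabla_j^\top h^{(0)},\qquad\Gamma_{kj}=(\nabla_k-\nabla_0)\nabla_j^\top h^{(0)}=-\sum_{k'<k}\sum_{j'\ge j}\partial_{k'}\partial_{j'}^\top h^{(0)}.
\]
In the linear terms, substitute $\delta_{i+j}=\xi_{i+j}+\Delta b(Y_i)+O_L(\Delta^{3/2})$. In the quadratic terms, replace $\delta$ by $\eta$ and move the argument of $\Gamma_{kj}$ to $Y_{i+j-1}$. Each step costs $O_L(\Delta^{3/2})$, and we obtain
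\[
h(\Delta,\bY_i)=\sum_{j=1}^q\Big\{U_{i+j}(a_j)+\sum_{k=1}^jU_{i+j}^{j-k}(\Gamma_{kj})\Big\}+\Delta f[h](Y_i)+O_L(\Delta^{3/2}).
\]
Subtract the conditional mean given $\cF_i$ and sum over $i$. By Lemma \ref{lsum}(i), the remainders contribute $O_L(\sqrt n\Delta^{3/2})$. Shifting the summation ranges changes a bounded number of terms, at a cost $O_L(\sqrt\Delta)=O_L(\Delta\sqrt n\,T^{-1/2})$.

It remains to identify the coefficients. We have $\sum_ja_j=a[h]$ and $\sum_j\Gamma_{jj}=B_0[h]$. In $\sum_k\Gamma_{k,k+\ell}$, the pair $(k',j')$ occurs once for each $k$ with $k'<k\le j'-\ell$, so this sum is $B_\ell[h]$. This proves (\ref{mdec}), and the last statement follows from Burkholder's inequality.
\end{proof}

\begin{lem}\label{lclt}
Assume Conditions \ref{cmodel}, \ref{cg} and \ref{cmix}. For every $k$,
\begin{equation}\label{first}
\Sigma_n(\psi_k)=M_n^{(1)}(A^k)+o_P(\sqrt T).
\end{equation}
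If $A^k=0$, then
\begin{equation}\label{second}
\Sigma_n(\psi_k)=u^k(X_0)-u^k(X_T)+M_n^{(2)}(H^k,B^k)+o_P(\Delta\sqrt n).
\end{equation}
The variables $M_n^{(1)}(A^k)/\sqrt T$, and the variables $M_n^{(2)}(H^k,B^k)/(\Delta\sqrt n)$ with $A^k=0$, converge jointly to two independent centred Gaussian vectors, whose covariances are given by $\langle\cdot,\cdot\rangle_1$ and $\langle\cdot,\cdot\rangle_2$. Under (M), the convergence is joint with that of $(X_0,X_T)$, as described in Theorem \ref{texp}.
\end{lem}

\begin{proof}
Write $u=u^k$ and $f=f[\psi_k]$, and put $\tilde h=\psi_k+u(x_1)-u(x_0)$. Then
\[
\Sigma_n(\psi_k)=u(X_0)-u(X_T)+M_n(\tilde h)+\Pi_n(\tilde h).
\]
Since $f\in C_{\rm p}^2$, Lemma \ref{lid}(i) and (\ref{dynkin}) show that the conditional mean of $\tilde h$ is
\[
\Delta f+\Delta^2R-\int_0^\Delta\pi_sf\,ds=\Delta^2R.
\]
Under (M), Lemma \ref{lsum}(iii) gives $\Pi_n(\tilde h)=O_L(\sqrt n\Delta^{3/2})$. Under (A), $u$ is constant, and $\Pi_n(\tilde h)$ is zero or $O_L(n\Delta^\kappa)$. In both cases $\Pi_n(\tilde h)=o_P(\Delta\sqrt n)$.

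By Taylor's formula and Lemma \ref{lsum}(i), $M_n(u(x_1)-u(x_0))=M_n^{(1)}(\nabla u)+O_L(\Delta\sqrt n)$. Together with Lemma \ref{lmart}, this proves (\ref{first}). If $A^k=0$, then $\nabla u=-a^k$, so $u\in C_{\rm p}^4$ and $\tilde h$ is admissible. It has $a[\tilde h]=0$, $B_0[\tilde h]=H^k$ and $B[\tilde h]=B^k$. Hence Lemma \ref{lmart} gives (\ref{second}).

For the limit law, consider a linear combination $M_n^{(1)}(A)/\sqrt T+M_n^{(2)}(H,B)/(\Delta\sqrt n)$. Replacing $\xi_i$ by $\eta_i$ changes it by $O_L(\sqrt\Delta)$. Given $\cF_{i-1}$, the vector $\eta_i$ is centred Gaussian, so linear and quadratic forms in it are uncorrelated. The conditional variance of the $i$th term is therefore
\[
\frac1n\Big\{(A+z_i)^\top v\,(A+z_i)+\tfrac12\tr(HvHv)\Big\},\qquad z_i=\Delta^{-1/2}\sum_{\ell=1}^{q-1}B_\ell^\top\eta_{i-\ell},
\]
with all coefficients evaluated at $Y_{i-1}$. For $i\ge q$, freeze the coefficients, including those in $\eta_{i-\ell}$, at $Y_{i-q}$. This shows that the expression in braces has conditional mean $F(Y_{i-q})+O_L(\sqrt\Delta)$ given $\cF_{i-q}$, where
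\[
F=A^\top vA+\tfrac12\tr(HvHv)+\sum_{\ell\ge1}\tr(B_\ell vB_\ell^\top v).
\]
By Lemma \ref{lsum}(i) and (ii), the sum of the conditional variances tends to $\mu(F)$ in probability. Each term is $O_L(n^{-1/2})$, so Lyapunov's condition holds. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1, with a constant limit variance) and the Cram\'er--Wold device give the Gaussian limit.

The same argument works after conditioning on any event in $\cF_0$ of positive probability, which gives independence of $X_0$. Finally, assume (M) and let $n'=\lfloor n-\sqrt T/\Delta\rfloor$. The terms with $i>n'$ contribute $o(1)$ in $L^2$. For bounded measurable $F$, (M) gives $E(F(X_T)\mid\cF_{n'})\to\mu(F)$ in $L^1$. Hence $X_T$ is asymptotically independent of the other variables and has limit law $\mu$.
\end{proof}

We now decompose the estimating function as
\[
G_n(\theta)/T=\gamma_\Delta(\theta)+Z_n(\theta),\qquad\gamma_\Delta(\theta)=\Delta^{-1}E_\mu g(\Delta,\bY_0;\theta),\quad Z_n(\theta)=\Sigma_n(g(\theta))/T.
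\]
By Lemma \ref{lid}(i), the difference $\gamma_\Delta-\gamma$ and its first two derivatives are $O(\Delta)$ locally uniformly. We shall also use Sobolev's inequality: on a ball $K\subset\R^p$ and for $r>p$,
\begin{equation}\label{sob}
\sup_K|F|^r\le C\int_K\big(|F|^r+|\partial_\theta F|^r\big)d\theta.
\end{equation}

\begin{lem}\label{lunif}
Assume Conditions \ref{cmodel} and \ref{cg}(1). For every compact $K\subset\Theta$, the variable $\sup_K(|Z_n|+|\partial_\theta Z_n|)$ is both $o_P(1)$ and $O_P(\epsilon_n)$.
\end{lem}

\begin{proof}
Let $h$ be a coordinate of $\partial_\theta^jg(\theta)$ with $j\le2$. By Lemma \ref{lmart}, $M_n(h)/T=O_L(T^{-1/2})$. Since $\bar h/\Delta=f[h]+\Delta R$, Lemma \ref{lsum}(iii) gives $\Pi_n(h)/T=O_L(\epsilon_n)$, and Lemma \ref{lsum}(ii) gives $\Pi_n(h)/T\to0$ in $L^r$ for each $\theta$. Cover $K$ by finitely many balls, take expectations in (\ref{sob}), and use dominated convergence.
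\end{proof}

\begin{proof}[Proof of Theorem \ref{tgen}]
We have $\gamma(\theta_0)=-\mu(Lu)=0$. Choose $\Theta_0$ so that $\|I+S^{-1}\partial_{\theta^\top}\gamma\|\le\frac14$ on $\Theta_0$. For small $\Delta$, the map $\theta\mapsto\theta+S^{-1}\gamma_\Delta(\theta)$ is a $\frac12$-contraction of $\Theta_0$ into itself. By Lemma \ref{lunif}, so is $\theta\mapsto\theta+S^{-1}G_n(\theta)/T$, with probability tending to one. Their fixed points are the required zeros, and
\[
|\theta_\Delta-\theta_0|\le2|S^{-1}\gamma_\Delta(\theta_0)|=O(\Delta),\qquad|\hat\theta_n-\theta_0|\le2|S^{-1}G_n(\theta_0)|/T=o_P(1).
\]
The mean value theorem gives $\gamma_\Delta(\theta_0)=(S+O(\Delta))(\theta_\Delta-\theta_0)$, which is (\ref{pseudo}). Uniqueness in larger compact sets follows from the uniform convergence of $G_n/T$ to $\gamma$.

The product $\epsilon_n|\theta_\Delta-\theta_0|$ is $O(\sqrt{\Delta/n})$ under (M), and it is zero or $O(\Delta^{\kappa-1})$ under (A). Hence, in both cases,
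\begin{equation}\label{shift}
|\theta_\Delta-\theta_0|\,\sup_{\Theta_0}|\partial_\theta Z_n|=o_P(n^{-1/2}).
\end{equation}
Expanding the equation $G_n(\hat\theta_n)=0$ around $\theta_\Delta$ now gives
\[
(S+o_P(1))(\hat\theta_n-\theta_\Delta)=Z_n(\theta_\Delta)=Z_n(\theta_0)+o_P(n^{-1/2}).
\]
Since $S^{-1}Z_n(\theta_0)=\Sigma_n(\psi)/T$, Lemma \ref{lclt} yields (\ref{clt1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{texp}]
The error in $\hat\alpha_n$ is much larger than $n^{-1/2}$, so we need an equation for $\beta$ that is insensitive to it.

\emph{Step 1: choice of the equation.} For $\alpha$ near $\alpha_0$, let $\mathcal K(\alpha)$ be the space of those $\lambda\in\R^p$ for which $h=\lambda^\top g(\alpha,\beta_0)$ satisfies (\ref{crit}) with $v=v(\cdot;\beta_0)$. Equivalently, $A[h]=0$ when the true parameter is $(\alpha,\beta_0)$. By (\ref{sens}), the first $p_1$ entries of $\lambda^\top S(\alpha,\beta_0)$ vanish for such $\lambda$. Thus $\mathcal K(\alpha)$ is contained in the span of the last $p_2$ rows of $S(\alpha,\beta_0)^{-1}$. By Condition \ref{crate} it equals that span, so it has dimension $p_2$.

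The equations (\ref{crit}), indexed by $x$, are linear in $\lambda$, and their coefficients are $C^2$ in $\alpha$. Choose $p_1$ of them that are linearly independent at $\alpha_0$, and let $N(\alpha)$ be their coefficient matrix. A comparison of dimensions gives $\mathcal K(\alpha)=\ker N(\alpha)$ near $\alpha_0$. Hence
\[
\Lambda(\alpha)=(0,I_{p_2})\,S(\theta_0)^{-1}\big(I-N^\top(NN^\top)^{-1}N\big)(\alpha)
\]
is $C^2$ on a ball around $\alpha_0$, its rows lie in $\mathcal K(\alpha)$, and $\Lambda(\alpha_0)S(\theta_0)=(0,I_{p_2})$.

Put $h_\alpha=\Lambda(\alpha)g(\alpha,\beta_0)$. By (\ref{crit}), each coordinate has $a[h_\alpha]=\nabla w_\alpha$, where $w_\alpha$ is obtained by integrating along segments from a fixed point of $\cX$ and lies in $C_{\rm p}^{4,2}$. Because the drift does not appear in (\ref{crit}), we have $f[h_\alpha]=Lw_\alpha$ under $\theta_0$ for every $\alpha$ in the ball. Therefore
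\begin{equation}\label{flat}
\Lambda(\alpha)\gamma(\alpha,\beta_0)=\mu(Lw_\alpha)=0,
\end{equation}
and $\tilde h_\alpha=h_\alpha-w_\alpha(x_1)+w_\alpha(x_0)$ satisfies $a[\tilde h_\alpha]=0$ and $f[\tilde h_\alpha]=0$ for all such $\alpha$.

\emph{Step 2: expansion in $\beta$.} Expand $\Lambda(\hat\alpha_n)G_n(\hat\alpha_n,\hat\beta_n)=0$ around $\beta_\Delta$, keeping $\hat\alpha_n$ fixed. By Lemma \ref{lunif} and (\ref{shift}),
\begin{equation}\label{beq}
(I+o_P(1))(\hat\beta_n-\beta_\Delta)=\Lambda(\hat\alpha_n)\gamma_\Delta(\hat\alpha_n,\beta_\Delta)+\Lambda(\hat\alpha_n)Z_n(\hat\alpha_n,\beta_0)+o_P(n^{-1/2}).
\end{equation}
The function $\alpha\mapsto\Lambda(\alpha)\gamma_\Delta(\alpha,\beta_\Delta)$ vanishes at $\alpha_\Delta$. By (\ref{flat}) it equals $\Lambda(\alpha)\{\gamma_\Delta(\alpha,\beta_\Delta)-\gamma(\alpha,\beta_0)\}$, so its derivative is $O(\Delta)$. By (\ref{clt1}), the first term on the right of (\ref{beq}) is thus $O_P(\Delta T^{-1/2})=o_P(n^{-1/2})$.

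\emph{Step 3: replacing $\hat\alpha_n$ by $\alpha_0$.} We have
\[
\Lambda(\alpha)Z_n(\alpha,\beta_0)=\Sigma_n(\tilde h_\alpha)/T+\{w_\alpha(X_T)-w_\alpha(X_0)\}/T.
\]
The first two $\alpha$-derivatives of $\tilde h_\alpha$ also have $a=0$ and $f=0$, so their conditional means are $\Delta^2R$. Lemma \ref{lmart}, Lemma \ref{lsum}(iii) and (\ref{sob}) give
\[
\sup_\alpha|\partial_\alpha\Sigma_n(\tilde h_\alpha)|/T=O_P(n^{-1/2}+\Delta\epsilon_n).
\]
Multiplied by $|\hat\alpha_n-\alpha_0|$, this is $o_P(n^{-1/2})$. Indeed, under (M) we have $\Delta\epsilon_n=o(n^{-1/2})$ and $\hat\alpha_n-\alpha_0=o_P(1)$, while under (A) we have $\hat\alpha_n-\alpha_0=O_P(T^{-1/2})$. Replacing $\hat\alpha_n$ by $\alpha_0$ in the boundary term costs $o_P(1/T)$, by the moment bounds. Under Jacobsen's condition $w_\alpha=0$ for all $\alpha$, so this last error is absent.

Since $h_{\alpha_0}=(\psi_k)_{k\in\cB}$, the theorem follows from (\ref{beq}), Lemma \ref{lclt} and the expansion of $\hat\alpha_n$ in the previous proof, with $\zeta_n^k=M_n^{(2)}(H^k,B^k)/(\Delta\sqrt n)$.
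\end{proof}

When $q=1$ and (A) holds, we can take $u=0$ and $w_\alpha=0$, and $\mathcal K(\alpha)$ is defined by the equations $a[h](x)=0$. The proofs then use no derivative of $g$ with respect to $x_0$. So the removal of (\ref{extra}) does not rely on our assumption of smoothness in $x_0$.

\begin{proof}[Proof of Theorem \ref{trate}]
By (\ref{pseudo}),
\begin{equation}\label{Db}
D_n(\theta_\Delta-\theta_0)=(I+O(\sqrt\Delta))\,D_nm(\Delta;\theta_0).
\end{equation}
Since $\sqrt n/T=(n\Delta^2)^{-1/2}$, Theorem \ref{texp} shows that (i) and (ii) make $D_n(\hat\theta_n-\theta_\Delta)$ tight. Given (i) and (ii), rate optimality is therefore equivalent to (iii).

Suppose now that $G_n$ is rate optimal. For $k\in\cB$, the $k$th coordinate of $\sqrt T(\hat\theta_n-\theta_0)$ tends to zero in probability. It differs by a non-random sequence from the $k$th coordinate in (\ref{clt1}), whose limit must therefore be degenerate. Hence $\langle A^k,A^k\rangle_1=0$, so $A^k=0$. As $\theta_0$ is arbitrary, (i) holds.

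Under (A), (i) already implies Jacobsen's condition. Under (M), suppose that $n\Delta^2\to0$ along a subsequence. Along it, rate optimality gives $T(\hat\beta_n-\beta_0)\to0$ in probability, whereas (\ref{expan}) gives
\[
T(\hat\beta_n-\beta_\Delta)\toD u^\beta(X_0)-u^\beta(X_\infty).
\]
Again the limit must be degenerate. By independence and Condition \ref{cmodel}(3), $u^\beta$ is constant, so $a^k=-\nabla u^k=0$ for $k\in\cB$. This holds for every $\theta_0$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teff}]
Both efficiency and (i)--(iii) imply rate optimality, so we may assume the conditions of Theorem \ref{trate}. Applying (\ref{sens}) to $\psi$ gives
\begin{equation}\label{biorth}
\langle A^k,A_j^*\rangle_1=1_{\{j=k\}}\ \ (j,k\in\cA),\qquad\langle(H^k,B^k),(H_j^*,0)\rangle_2=1_{\{j=k\}}\ \ (j,k\in\cB).
\end{equation}
Consequently $V_\alpha-\cI_\alpha^{-1}$ and $Q-\cI_\beta^{-1}$ are the Gram matrices of the families
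\[
A^k-\sum_j(\cI_\alpha^{-1})_{kj}A_j^*\qquad\text{and}\qquad\Big(H^k-\sum_j(\cI_\beta^{-1})_{kj}H_j^*,\ B^k\Big).
\]
They are thus positive semi-definite, and both vanish exactly when the version $\diag(\cI_\alpha,\cI_\beta)\psi$ satisfies the identities in Condition \ref{ceff}. If any version $Mg$ satisfies these identities, then by (\ref{sens}) $MS$ is block upper triangular with diagonal blocks $\cI_\alpha$ and $\cI_\beta$. Since $\psi=(MS)^{-1}Mg$, the version $\diag(\cI_\alpha,\cI_\beta)\psi$ then satisfies them too. Hence (i) is equivalent to $V_\alpha=\cI_\alpha^{-1}$ and $Q=\cI_\beta^{-1}$ for all $\theta$.

Put $t_n=0$ if Jacobsen's condition holds, and $t_n=(n\Delta^2)^{-1/2}$ otherwise. In the latter case (M) holds. By Theorem \ref{trate}, $t_n$ and $D_nm(\Delta;\theta_0)$ are bounded. Take any subsequence along which they converge, to $t$ and $m_\infty$, say. By Theorem \ref{texp} and (\ref{Db}), along this subsequence
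\[
D_n(\hat\theta_n-\theta_0)\toD N\big(0,\diag(V_\alpha,Q)\big)+t\,\big(0,\ u^\beta(X_0)-u^\beta(X_\infty)\big)+m_\infty,
\]
where the Gaussian vector, $X_0$ and $X_\infty$ are independent. Compare first the covariances and then the means. The limit equals $N(0,\diag(\cI_\alpha^{-1},\cI_\beta^{-1}))$ if and only if $V_\alpha=\cI_\alpha^{-1}$, $Q=\cI_\beta^{-1}$, $tu^\beta$ is constant and $m_\infty=0$. If Jacobsen's condition fails, then $u^\beta$ is non-constant for some $\theta_0$, and the third requirement means $t=0$. Letting $\theta_0$ and the subsequence vary proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{texpl}]
We first show that $g^*$ is admissible. Let $\chi=1_{\{\Delta x^2\le1\}}$, $w_1=\partial_\alpha b/v$ and $w_2=\partial_\beta v/(2v)$. Let $\hat s$ and $\hat\tau$ be the cubic Taylor polynomials of $s$ and $\tau$ in $y$ at $y=x$. Their coefficients are polynomials in $b/v$, $1/v$ and the first derivatives of these two functions. Hence
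\[
g^{(0)}=(w_1\hat s,\,w_2\hat\tau)\qquad\text{and}\qquad g^{(1)}=(0,\,-w_2)
\]
have the required smoothness, and $g^{(0)}$ vanishes on the diagonal. The remainder is
\[
\Delta^2\rho=\chi\,\big(w_1(s-\hat s),\,w_2(\tau-\hat\tau)\big)-(1-\chi)(g^{(0)}+\Delta g^{(1)}).
\]
The second term has the required bound because $1-\chi\le\Delta^2x^4$.

For the first term, put $\delta=|y-x|$ and
\[
\mathcal E(x,\delta)=C(1+|x|+\delta)^C\exp\{C\delta(1+|x|+\delta)\}.
\]
For $\theta$ in a compact set, $s$, $\tau$ and their derivatives of order at most four in $y$ and two in $\theta$ are bounded by $\mathcal E(x,\delta)$. So, with a larger $C$, the first term and its first two $\theta$-derivatives are bounded by $\chi\delta^4\mathcal E(x,\delta)$. Let $X_0=x$ with $\Delta x^2\le1$, and put
\[
\delta^*=\sup_{t\le\Delta}|X_t-x|,\qquad\Xi=\Delta^{-1/2}\sup_{t\le\Delta}\Big|\int_0^t\sigma(X_s)\,dW_s\Big|.
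\]
Since $v$ is bounded, $P(\Xi>z)\le2e^{-z^2/C}$. Since $\sqrt\Delta(1+|x|)\le2$, Gronwall's lemma gives $\delta^*\le C\sqrt\Delta(1+\Xi)$, and hence
\[
\delta^*(1+|x|+\delta^*)\le C(1+\Xi)+C\Delta(1+\Xi)^2.
\]
For each $r$ and all sufficiently small $\Delta$, it follows that
\begin{equation}\label{expmom}
\chi\,E_x\big[(1+\Xi)^{4r}\mathcal E(x,\delta^*)^r\big]\le C(1+|x|)^C.
\end{equation}
This proves admissibility.

Because $Ls=0$ and $L\tau=1$ at $\theta_0$, the processes $s(x,X_t;\theta_0)$ and $\tau(x,X_t;\theta_0)-t$ are local martingales starting at zero. When $\chi=1$ and $\Delta$ is small, (\ref{expmom}) shows that they are dominated on $[0,\Delta]$ by an integrable variable. So $g^*$ has conditional mean zero, (A) holds, and $u=0$ and $m=0$.

On the diagonal $\partial_ys=1$, $\partial_y\tau=0$ and $\partial_y^2\tau=2/v$. Thus $g^*$ satisfies the identities of Condition \ref{ceff}, and $a[g_k^*]=0$ for $k\in\cB$. By (\ref{sens}), $S$ is block triangular with diagonal blocks $\cI_\alpha$ and $\cI_\beta$, so it is invertible. Theorem \ref{teff} applies.
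\end{proof}

\begin{proof}[Proof of Theorem \ref{tpoly}]
Condition \ref{cmodel} and (M) follow from the Lyapunov argument in Section 2 and the formula $\mu_\theta(x)\propto v(x)^{-1}\exp\int_0^x2b/v$. The operators $\pi_t$ are self-adjoint on $L^2(\mu)$, as for every ergodic scalar diffusion. In the first three steps, $g$ is polynomial and rate optimal for every sampling sequence.

\emph{Step 1: $m(\Delta;\theta_0)=0$ for all small $\Delta$.} Otherwise there are $t_j\downarrow0$ with $m(t_j;\theta_0)\ne0$. Choose increasing integers $n_j$ with $n_jt_j\min(1,|m(t_j;\theta_0)|^2)\ge j$, and put $\Delta_n=t_j$ for $n_j\le n<n_{j+1}$. This sampling sequence violates Theorem \ref{trate}(iii).

\emph{Step 2: each coefficient of $\psi=\sum_j\Delta^j\psi^{(j)}$ has mean zero.} We may take $\sigma>0$. In the coordinate $z=\int_0^x1/\sigma$, the process has unit diffusion coefficient and drift $\tilde b=b/\sigma-\partial_x\sigma/2$. By Girsanov's theorem (see Dacunha-Castelle and Florens-Zmirou, 1986), the transition density satisfies
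\[
\sigma(x)p_t(x,x)=(2\pi t)^{-1/2}\,E\exp\Big(-\tfrac12\int_0^t(\tilde b^2+\partial_z\tilde b)(z+W^0_s)\,ds\Big),
\]
where $W^0$ is a Brownian bridge on $[0,t]$. The assumptions give $\tilde b^2+\partial_z\tilde b\ge z^2/C-C$. Splitting according to whether $\sup_s|W^0_s|\le|z|/2$, we obtain $p_t(x,x)\le C_te^{-x^2/C_t}$.

In particular, $\pi_t$ is a Hilbert--Schmidt operator. So $L^2(\mu)$ has an orthonormal basis $(e_k)$ with $\pi_te_k=e^{-\lambda_kt}e_k$ and $\lambda_k\to\infty$. Put $\|F\|_N^2=\int(1+|x|)^NF^2\,d\mu$. By Parseval's identity and the Chapman--Kolmogorov equation,
\begin{equation}\label{trace}
\sum_ke^{-\lambda_kt}\|e_k\|_N^2=\int(1+|x|)^Np_t(x,x)\,dx<\infty\qquad\text{for all }t>0\text{ and }N\ge0.
\end{equation}
Let $F_j(t)=E_\mu\psi^{(j)}(X_0,X_t,\dots,X_{qt})$, and expand each of the $q$ transition densities in the basis. This gives a series in $\exp\{-t(\lambda_{k_1}+\dots+\lambda_{k_q})\}$. By polynomial growth and the Cauchy--Schwarz inequality in each variable, its coefficients are bounded by $C\prod_i\|e_{k_i}\|_N^2$ for some $N$. By (\ref{trace}), the expansion is justified and
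\[
F_j(t)=\sum_\lambda c_{j,\lambda}e^{-\lambda t}
\]
converges absolutely for $\operatorname{Re}t>0$. Here only finitely many exponents $\lambda$ lie below any given bound.

By Step 1 and analytic continuation, $\sum_\lambda(\sum_jc_{j,\lambda}t^j)e^{-\lambda t}=0$ for all $t>0$. Suppose that one of the polynomials in parentheses is non-zero, and take the smallest such $\lambda$. Multiplying by $e^{\lambda t}$ and letting $t\to\infty$, we find that this polynomial tends to zero, which is impossible. Hence all $F_j$ vanish. Letting $t\downarrow0$ in $F_1$ gives
\begin{equation}\label{meanzero}
\int\psi^{(1)}(x,\dots,x)\,\mu(dx)=0.
\end{equation}

\emph{Step 3: the lower bound.} Let $j,k\in\cB$. By Theorem \ref{trate}, $A^k=0$, so (\ref{crit}) gives $\psi_k^{(1)}(x,\dots,x)=-\frac12vH^k$. By (\ref{meanzero}), $\mu(vH^k)=0$. We may therefore centre $\partial_{\theta_j}\log v$ in (\ref{biorth}):
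\[
1_{\{j=k\}}=\tfrac12\mu(vH^k\,\partial_{\theta_j}\log v)=\tfrac12\mu(vH^kc_j)=\langle(H^k,B^k),(c_j/v,0)\rangle_2.
\]
So the elements $(c_j/v,0)$ are linearly independent, and their Gram matrix $J$ is invertible. As in the proof of Theorem \ref{teff}, $Q-J^{-1}$ is a Gram matrix, whence $Q\ge J^{-1}$.

\emph{Step 4: attainment.} Suppose that $J$ is invertible for all $\theta$. Since $\mu_\theta(c)=0$,
\[
\phi(x)=-\frac1{v(x)}\int_0^\infty\frac cv(x+t)\exp\Big(\int_0^t\frac{2b}v(x+t')\,dt'\Big)dt.
\]
For $x\ge-1$ the exponential is at most $Ce^{-t}$, locally uniformly in $\theta$, and differentiation in $x$ or $\theta$ only produces factors of polynomial growth. The analogous formula with an integral towards $-\infty$ covers $x\le1$. Hence $\phi\in C_{\rm p}^{k,l}$ for all $k$ and $l$, and so are the coefficients of $g^\circ$.

For $F,\tilde F\in C_{\rm p}^2$, self-adjointness and (\ref{dynkin}) give the Hansen--Scheinkman identity
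\[
E_\mu\big[F(X_0)\,L\tilde F(X_t)\big]=\frac d{dt}\mu(F\pi_t\tilde F)=E_\mu\big[LF(X_0)\,\tilde F(X_t)\big].
\]
The function $\phi(x)(y-x)^3$ is a finite sum of products $F(x)\tilde F(y)$. Together with $\mu(c)=0$ and $\mu(L\Psi)=0$, this shows that $E_\mu g^\circ=0$ for every $\Delta$.

With $\delta=y-x$, a direct computation gives
\[
(L_y-L_x)\{\phi(x)\delta^3\}=3\phi(x)\{v(y)-v(x)\}\delta+3\big\{\phi(x)(b(x)+b(y))+v(x)\phi'(x)\big\}\delta^2-L\phi(x)\,\delta^3.
\]
Since $(v\mu)'=2b\mu$, the second block of $g^\circ$ has
\[
a=0,\qquad B_0=(v\phi)'+2b\phi=\frac{(v^2\phi\mu)'}{v\mu}=\frac cv,\qquad f=-\tfrac12c+\tfrac12vB_0=0.
\]
The first block has $a=\partial_\alpha b/v$ and $f=0$. Thus $u=0$. By (\ref{sens}), $S$ is block upper triangular with diagonal blocks $\cI_\alpha$ and $J$, so Condition \ref{cg}, Condition \ref{crate} and Jacobsen's condition all hold. Finally $V_\alpha=\cI_\alpha^{-1}$, $Q=J^{-1}$ and $\theta_\Delta=\theta_0$, and Theorem \ref{texp} gives the stated limit law.
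\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

A\"it-Sahalia, Y. and Mykland, P. A. (2004). Estimators of diffusions with randomly spaced discrete observations: a general theory. \emph{Ann. Statist.} 32, 2186--2222.

Bhattacharya, R. N. (1982). On the functional central limit theorem and the law of the iterated logarithm for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 60, 185--201.

Bibby, B. M. and S\o rensen, M. (1995). Martingale estimation functions for discretely observed diffusion processes. \emph{Bernoulli} 1, 17--39.

Dacunha-Castelle, D. and Florens-Zmirou, D. (1986). Estimation of the coefficients of a diffusion from discrete observations. \emph{Stochastics} 19, 263--284.

Gilbarg, D. and Trudinger, N. S. (1983). \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer.

Gobet, E. (2002). LAN property for ergodic diffusions with discrete observations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38, 711--737.

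Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Hansen, L. P. and Scheinkman, J. A. (1995). Back to the future: generating moment implications for continuous-time Markov processes. \emph{Econometrica} 63, 767--804.

Jacobsen, M. (2001). Discretely observed diffusions: classes of estimating functions and small $\Delta$-optimality. \emph{Scand. J. Statist.} 28, 123--149.

Jacobsen, M. (2002). Optimality and small $\Delta$-optimality of martingale estimating functions. \emph{Bernoulli} 8, 643--668.

J\o rgensen, E. S. and S\o rensen, M. (2021). Prediction-based estimation for diffusion models with high-frequency data. \emph{Jpn. J. Stat. Data Sci.} 4, 483--511. arXiv:2007.12441.

Karatzas, I. and Shreve, S. E. (1991). \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer.

Kessler, M. (1997). Estimation of an ergodic diffusion from discrete observations. \emph{Scand. J. Statist.} 24, 211--229.

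Kessler, M. (2000). Simple and explicit estimating functions for a discretely observed diffusion process. \emph{Scand. J. Statist.} 27, 65--82.

Kessler, M. and S\o rensen, M. (1999). Estimating equations based on eigenfunctions for a discretely observed diffusion process. \emph{Bernoulli} 5, 299--314.

Meyn, S. P. and Tweedie, R. L. (1993). Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. Appl. Probab.} 25, 518--548.

Nguyen, D. (2026). Exact and approximate maximum likelihood estimation for multivariate diffusions under high-frequency sampling. arXiv:2611.22675.

Ning, B. and Shimizu, Y. (2026). Local asymptotic normality for CKLS drift parameters under high-frequency sampling. arXiv:2612.12611.

Pardoux, E. and Veretennikov, A. Yu. (2001). On the Poisson equation and diffusion approximation I. \emph{Ann. Probab.} 29, 1061--1085.

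S\o rensen, M. (2024). Efficient estimation for ergodic diffusion processes sampled at high frequency. arXiv:2401.04689.

Uchida, M. and Yoshida, N. (2012). Adaptive estimation of an ergodic diffusion process based on sampled data. \emph{Stochastic Process. Appl.} 122, 2885--2924.

\endgroup

\end{document}
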